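\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\title{\bfseries Ignition and bistable fronts in monotone random media:\\ no splitting and homogenization in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

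\begin{document}
\maketitle

\begin{abstract}
We study the large-scale motion of combustion fronts in random media. Homogenization for random ignition reactions has been known in dimensions $d\le3$. In higher dimensions, hot filaments may run far ahead of the burned region, and only conditional results were available. We prove almost sure homogenization in every dimension for media which depend monotonically and locally on independent variables, and whose strongest possible reaction is homogeneous. This class contains random checkerboards and Poissonian inclusions of arbitrary contrast. The main step is to show that the time needed to complete the transition at a point has an exponential tail. Stable intermediate equilibria may exist in the random medium, but they lose their stability in its nearly homogeneous patches, and we show that an advancing filament cannot avoid these patches. The same proof applies to a class of bistable reactions.
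\end{abstract}

\section{Introduction and main results}

A flame crossing a disordered material is expected to look, from far away, like a sharp interface whose normal velocity depends only on its orientation. In this paper, we study this question for the equation
\begin{equation}\label{model}
u_t=\Delta u+f(x,u,\omega),\qquad t>0,\quad x\in\R^d,
\end{equation}
where $d\ge2$, $u\in[0,1]$ is a normalized temperature, and $\omega$ is the realization of the medium. Homogenization means that
\[
u_\eps(t,x):=u(t/\eps,x/\eps)
\]
converges almost surely, as $\eps\to0$, to the indicator function of a deterministic set which moves with a normal velocity $c^*(e)$.

For KPP reactions, propagation is governed by the linearization at $0$, and there are results in every dimension \cite{GF,LS,ZZ3}. Ignition and bistable reactions admit no such reduction. For $d=1$, see \cite{NR,Z2}. In several dimensions, Lin and Zlato\v s \cite{LZ} proved homogenization for periodic ignition reactions, and for isotropic stationary ergodic ones when $d\le3$. Zhang and Zlato\v s \cite{ZZ} then treated all pure ignition reactions with a finite range of dependence, again when $d\le3$, and obtained rates in \cite{ZZ2}.

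The restriction on the dimension reflects a real phenomenon. Zlato\v s \cite{Z1} proved that the transition from $u\approx0$ to $u\approx1$ has bounded width when $d\le3$. He also showed that the width can grow linearly in time when $d\ge4$, and can be almost surely unbounded in i.i.d.\ media. The reason is that a thin, very reactive tube can then burn forever without igniting its surroundings. For $d\ge4$, the theorems of \cite{ZZ} assume bounds on the width and on $u_t$ which are uniform in $\omega$, and that paper leaves open whether the restriction $d\le3$ is needed. For bistable reactions, the transition may split even in one-dimensional periodic media \cite{Z2}.

Our purpose is to show that, in the standard models of a random medium, the transition does not split and homogenization holds in every dimension. We assume throughout that $f$ is measurable, is $M$-Lipschitz in $u$, and vanishes at $u=0$ and $u=1$. We make three further hypotheses. A probability measure on a partially ordered space is called \emph{associated} if any two bounded nondecreasing functions have nonnegative covariance. Every law on $\R$ is associated, and so is the law of a Poisson process \cite[Theorem~20.4]{LP}. Products of associated measures are associated (Harris' inequality).

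\begin{itemize}
\item[(H1)] For some $\rho\in(0,1/2)$, the function $f$ is nonincreasing in $u$ on $[0,\rho]$ and on $[1-\rho,1]$, and does not depend on $\omega$ for $u\le\rho$. Moreover, $f\ge f_0(u)$, where $f_0$ is Lipschitz, $f_0(0)=f_0(1)=0$, $\int_0^1f_0>0$, and, for some $\theta_0\in(0,1)$, $f_0\le0$ on $[0,\theta_0]$ and $f_0>0$ on $(\theta_0,1)$.

\item[(H2)] The family $\omega=(\omega_k)_{k\in\Z^d}$ is i.i.d., and the law of $\omega_0$ is associated. The function $f(x,u,\cdot)$ is nondecreasing and depends only on the $\omega_k$ with $|k-x|\le r_0$, for some $r_0>0$. Moreover, $f(x+k,u,\omega)=f(x,u,\omega_{\cdot+k})$ for $k\in\Z^d$.

\item[(H3)] There is a Lipschitz function $F$, with $F(0)=F(1)=0$, such that $f\le F(u)$ and
\begin{equation}\label{patch}
\PP\big(f\ge F-\eta\ \hbox{ a.e. in }B_R\times[0,1]\big)>0\qquad\hbox{for all }R,\eta>0.
\end{equation}
For some $\theta\in(0,1)$, we have $F>0$ on $(\theta,1)$, and $F$ is of one of two types:
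\begin{itemize}
\item[(I)] $F=0$ on $[0,\theta]$, and $F$ is nondecreasing near $\theta$;
\item[(B)] $F\in C^1([0,1])$, $F<0$ on $(0,\theta)$, $F'(0)<0$, $F'(\theta)>0$ and $F'(1)<0$.
\end{itemize}
\end{itemize}
Decreasing $\rho$, we assume that $\rho\le\theta/2$.

It is classical \cite{AW,BL} that there is a Lipschitz function $\phi\ge0$, supported in a ball $\overline B_{R_0}$, such that
\[
\Delta\phi+f_0(\phi)\ge0,\qquad \kappa:=\phi(0)=\max\phi\in(\theta_0,1),
\]
and such that the solution of $v_t=\Delta v+f_0(v)$ starting from $\phi$ spreads to $1$ with a positive speed. For $S\subset\R^d$, let $u^S$ be the solution of \eqref{model} with initial datum
\[
\phi_S:=\sup_{y\in S}\phi(\cdot-y),\qquad \phi_\emptyset:=0.
\]
By comparison, $u^S\ge\phi_S$, and hence $u^S$ is nondecreasing in $t$. Our first main result excludes splitting.

\begin{theorem}\label{thm:width}
Assume {\rm(H1)--(H3)} and let $\delta\in(0,1/2)$. There exist $C,c>0$ such that
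\[
\PP\big(u^S(t,x)\ge\delta\ \hbox{ and }\ u^S(t+s,x)<1-\delta\big)\le Ce^{-cs}
\]
for all bounded $S\subset\R^d$, $x\in\R^d$ and $t,s\ge0$. Furthermore, for each bounded $S$, almost surely,
\[
\{u^S(t,\cdot)\ge\delta\}\subset\{u^S(t+C\log t,\cdot)\ge1-\delta\}\qquad\hbox{for all large }t.
\]
\end{theorem}

Given a positive Lipschitz function $c^*$ on $\mathbb S^{d-1}$, set $H(p):=|p|\,c^*(-p/|p|)$ and $H(0):=0$. For a nonempty open set $G\ne\R^d$, let $\psi$ be the viscosity solution of
\begin{equation}\label{HJ}
\psi_t=H(\nabla\psi),\qquad \psi(0,x)=\psi_0(x):=\dist(x,\R^d\setminus G)-\dist(x,G).
\end{equation}
Then $\{\psi(t,\cdot)>0\}$ is the evolution of $G$ with normal velocity $c^*$; see \cite{BSS} and \cite[Section~5]{LZ}. Our second main result is the following.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. There exist a deterministic Lipschitz function $c^*:\mathbb S^{d-1}\to(0,\infty)$ and an event of probability one on which the following statements hold.

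\smallskip\noindent
{\rm(i)} Let $G$ be any set as above, and let $u_\eps$ be rescaled solutions with $\kappa\one_G\le u_\eps(0,\cdot)\le\one_G$. Then, as $\eps\to0$,
\[
u_\eps\to1\ \hbox{ in }\{t>0,\ \psi>0\},\qquad u_\eps\to0\ \hbox{ in }\{t>0,\ \psi<0\},
\]
locally uniformly.

\smallskip\noindent
{\rm(ii)} If $u(0,\cdot)$ has compact support and $\phi\le u(0,\cdot)\le1$, then, as $t\to\infty$, $u(t,tx)$ converges locally uniformly to $1$ in the interior of
\[
\mathcal W:=\{x:\ x\cdot e\le c^*(e)\hbox{ for all }e\in\mathbb S^{d-1}\},
\]
and to $0$ outside $\mathcal W$.
\end{theorem}

\begin{corollary}\label{cor}
Let $F_0$ be Lipschitz, zero on $[0,\theta]\cup\{1\}$, positive on $(\theta,1)$, nondecreasing near $\theta$ and nonincreasing near $1$. Both theorems hold, for every $d\ge2$, for $f=g(x,\omega)F_0(u)$ in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $g$ is constant on the cubes $k+[0,1)^d$, with i.i.d.\ values in a compact subset of $(0,\infty)$;
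\item[{\rm(ii)}] $g=g_1$ on the union of the unit balls centered at the points of a homogeneous Poisson process, and $g=g_2$ elsewhere, where $g_1,g_2>0$ are arbitrary constants.
\end{itemize}
\end{corollary}

Indeed, one takes $f_0=(\operatorname{ess\,inf}g)F_0$ and $F=(\operatorname{ess\,sup}g)F_0$. In case (ii), $\omega_k$ is the configuration of points in $k+[0,1)^d$, ordered by inclusion if $g_1\ge g_2$, and by reverse inclusion otherwise.

\begin{remark}
Suppose that $f$ is uniformly Lipschitz in $(x,u)$ and that its law is invariant under all translations of $\R^d$, as in \cite{ZZ}. Then \eqref{patch} follows from (H2), with $F(u):=\operatorname{ess\,sup}_\omega f(0,u,\omega)$. To see this, apply Harris' inequality to the events $\{f(x_i,u_j,\cdot)>F(u_j)-\eta/2\}$, where $(x_i,u_j)$ ranges over a fine finite grid. In this situation, (H3) only prescribes the type of $F$.
\end{remark}

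\begin{remark}
We do not treat every medium with a finite range of dependence. For $d\ge4$, the problem remains open without monotonicity in $\omega$, or when the strongest medium is periodic and not homogeneous. Note also that the reaction is required to be nonrandom for $u\le\rho$. This is automatic in the ignition case, but it is a restriction in the bistable case.
\end{remark}

We now explain the ideas of the proofs. The starting point is the work of Ding, Zhang and Zhang \cite{DZZ} on bistable fronts in strong shear flows. They exclude splitting by combining two facts. First, a weighted logarithmic identity prevents a monotone profile from coming to rest on an unstable equilibrium. Second, translation invariance of the cross-section makes all intermediate equilibria unstable.

The second fact is false in a random medium. We use it only inside the rare large balls where $f$ is close to $F$, which we call patches. We show that a monotone solution which quickly heats the center of a patch must reach values close to $1$. For type (I), the required instability is deduced from an estimate of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. For type (B), it is a theorem of Liu, Wang, Wei and Wu \cite{LWWW}.

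The next difficulty is that a filament might avoid the patches. Using an exponential bound of the kind found in \cite{Z1}, we show that a filament which is far ahead of the burned region has made many quick advances into parts of the medium that had not yet influenced the solution. A patch can only help such an advance. Hence each advance has a fixed positive chance of starting a full front. This is related to the modification arguments of first-passage percolation \cite{vdBK}.

Finally, Theorem~\ref{thm:width} gives no bound which is uniform in $\omega$, so the conditional results of \cite{ZZ} do not apply. We compare \eqref{model} instead with a discrete growth model, which erases at regular times everything that is not fully burned. This model is homogenized by the martingale method of \cite{AC,K,ZZ}. To prove that the erased part is harmless, we borrow a second tool from \cite{DZZ}, namely exponential convolution in the variable of monotonicity.

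\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec2} deals with the intermediate equilibria of $F$ and with solutions in a patch. Theorem~\ref{thm:width} is proved in Section~\ref{sec3}. In Section~\ref{sec4}, we introduce the growth model and construct its speeds. Section~\ref{sec5} compares this model with \eqref{model} and proves Theorem~\ref{thm:main}.

\section{Intermediate equilibria and homogeneous patches}\label{sec2}

We first record two standard consequences of the comparison principle. We then study the stable equilibria of $F$ and deduce that a patch turns a partial transition into a full one. Unless stated otherwise, $C$ and $c$ denote positive constants which depend only on $d$ and on the law of the medium. We extend $f$ by zero for $u>1$.

\subsection{Basic estimates}

Since $f\ge f_0$, there is $c_0>0$ with the following property. For every $\delta>0$, there is $T_\delta$ such that each solution with values in $[0,1]$ satisfies
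\begin{equation}\label{spread}
u(s,\cdot)\ge\phi(\cdot-y)\quad\Longrightarrow\quad u(t,x)\ge1-\delta\ \hbox{ for }\ t\ge s+T_\delta+|x-y|/c_0.
\end{equation}
Define the \emph{burning time}
\[
\tau_S(x):=\inf\{t\ge0:\ u^S(t,\cdot)\ge\phi(\cdot-x)\}.
\]
It vanishes on $S$ and decreases when $S$ increases. By \eqref{spread},
\begin{equation}\label{tau}
\tau_S(x)\le\tau_S(y)+\frac{|x-y|}{c_0}+C,\qquad u^S(t,x)\ge1-\delta\ \hbox{ for }t\ge\tau_S(x)+T_\delta.
\end{equation}

Fix a finite set $\mathcal E$ of unit vectors such that $\max_{e\in\mathcal E}e\cdot y\ge|y|/2$ for all $y$. Let $u$ be a solution and $v$ a supersolution in $(0,t]\times B_r(x)$, both with values in $[0,1]$, and suppose that $u(0,\cdot)\le v(0,\cdot)$ in $B_r(x)$. Comparing $(u-v)_+$ with $\sum_{e\in\mathcal E}\exp((M+1)s+e\cdot(y-x)-r/2)$ gives
\begin{equation}\label{finite}
u(t,x)\le v(t,x)+|\mathcal E|\,e^{(M+1)t-r/2}.
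\end{equation}

\subsection{Instability of intermediate equilibria}

Following \cite{CFRS}, a solution of $\Delta w+F(w)=0$ in an open set $D$ is called \emph{stable} if
\[
\int F'_-(w)\,\xi^2\le\int|\nabla\xi|^2\quad\hbox{for all }\xi\in C_c^\infty(D),\qquad F'_-(a):=\liminf_{h\to0}\frac{F(a+h)-F(a)}h.
\]
The first lemma is a simple counterpart of the logarithmic argument in \cite[Section~4]{DZZ}.

\begin{lemma}\label{lem:stable}
Let $B$ be a ball, and let $v:(0,\infty)\times B\to[0,1]$ solve $v_t=\Delta v+F(v)$. If $v_t\ge0$ and $v_t\not\equiv0$, then $w:=v(+\infty,\cdot)$ is a stable equilibrium in $B$.
\end{lemma}

\begin{proof}
By parabolic estimates, $w$ is an equilibrium. The function $z:=w-v\ge0$ solves $z_t=\Delta z+az$, where $a=(F(w)-F(v))/(w-v)$ is bounded. By the strong maximum principle, $z>0$ for all large $t$. Multiplying the equation by $\xi^2/z$, we obtain
\[
0\ge\frac d{dt}\int\xi^2\log z=\int|\xi\nabla\log z-\nabla\xi|^2+\int a\xi^2-\int|\nabla\xi|^2.
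\]
The conclusion follows from Fatou's lemma as $t\to\infty$.
\end{proof}

We use the following two known results. Both rest on translation invariance, through the fact that the derivatives of $w$ solve the linearized equation.

\begin{itemize}
\item[(A1)] \cite[Theorem~1.2]{CFRS}. If $g\ge0$ is locally Lipschitz and $w\in C^2(B_1)$ is a stable solution of $\Delta w+g(w)=0$, then $\|\nabla w\|_{L^2(B_{1/2})}\le C\|w\|_{L^1(B_1)}$. This holds for every $d$, with $C$ depending only on $d$.

\item[(A2)] A special case of the main theorem of \cite{LWWW}. If $F$ is of type (B) and $\int_0^1F\ne0$, then every stable equilibrium $w:\R^d\to[0,1]$ is constant.
\end{itemize}

For type (I), we now show that an equilibrium which is hot at the center of a ball, is cool on average on its boundary, and produces little heat, must be unstable.

\begin{lemma}\label{lem:instability}
Let $F$ be of type {\rm(I)}. There is $\eps_0>0$, depending only on $d$ and $\theta$, with the following property. Let $w\in C(\overline B_r)$ be a stable equilibrium in $B_r$, with $0\le w\le1$. If the mean of $w$ on $\partial B_r$ is at most $3\theta/5$ and $r^{2-d}\int_{B_r}F(w)\le\eps_0$, then $w(0)\le3\theta/4$.
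\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle_s$ for the mean over $B_s$, and set
\[
o(s):=\big\langle|w-\langle w\rangle_s|\big\rangle_s,\qquad m(s):=s^{2-d}\int_{B_s}F(w).
\]
In $B_s$, we decompose $w=h_s+p_s$, where $h_s$ is harmonic and $p_s\ge0$ is the Green potential of $F(w)$. Testing the equation for $p_s$ with $s^2-|x|^2$ gives $\langle p_s\rangle_s\le Cm(s)$.

\step{Step 1. Decay of the oscillation.}
Suppose that $\langle w\rangle_s\le3\theta/4$. By (A1), applied to $w(s\,\cdot)-\langle w\rangle_s$, and by the Poincar\'e inequality,
\[
\int_{B_{s/2}}\Big(|\nabla w|^2+s^{-2}|w-\langle w\rangle_s|^2\Big)\le Cs^{d-2}o(s)^2.
\]
Test the equation with $(w-\langle w\rangle_s)\xi^2$, where $\xi$ is a standard cutoff between $B_{s/4}$ and $B_{s/2}$. Since $w-\langle w\rangle_s\ge\theta/4$ wherever $F(w)>0$, we obtain $m(s/4)\le Co(s)^2$.

It follows that $\langle p_{s/4}\rangle_{s/4}\le Co(s)^2$ and $\langle|h_{s/4}-\langle w\rangle_s|\rangle_{s/4}\le Co(s)$. The gradient estimate for harmonic functions then yields
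\[
o(\lambda s)\le C\lambda\,o(s)+C\lambda^{-d}o(s)^2\qquad\hbox{for }0<\lambda\le1/8.
\]
Fix $\lambda$, and then $\eps_1>0$, so that the right-hand side is at most $o(s)/2$ whenever $o(s)\le\eps_1$. We also require $2\lambda^{-d}\eps_1\le\theta/12$.

We have $|\langle w\rangle_{\lambda s}-\langle w\rangle_s|\le\lambda^{-d}o(s)$. Therefore, if
\begin{equation}\label{start}
\langle w\rangle_s\le2\theta/3\quad\hbox{and}\quad o(s)\le\eps_1\qquad\hbox{for some }s\le r,
\end{equation}
then induction gives $o(\lambda^js)\le2^{-j}\eps_1$ and $\langle w\rangle_{\lambda^js}\le3\theta/4$ for all $j$. In particular, $w(0)\le3\theta/4$.

\step{Step 2. The initial scale.}
We have $0\le h_r\le1$, $h_r(0)\le3\theta/5$ and $\langle p_r\rangle_r\le C\eps_0$. Hence, for $0<\mu\le1/2$,
\[
\langle w\rangle_{\mu r}\le3\theta/5+C\mu^{-d}\eps_0,\qquad o(\mu r)\le C\mu+C\mu^{-d}\eps_0.
\]
Choosing first $\mu$ and then $\eps_0$ small gives \eqref{start}.
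\end{proof}

\subsection{Full transition in a patch}

\begin{proposition}\label{prop:patch}
For every sufficiently large $R$, there exist $\eta>0$ and $T'>0$ with the following property. Suppose that $f\ge F-\eta$ a.e.\ in $B_R\times[0,1]$. Let $u:[0,\infty)\times B_R\to[0,1]$ be a continuous solution of \eqref{model}, nondecreasing in $t$, such that
\[
u(0,\cdot)\le\theta/2\ \hbox{ in }B_R,\qquad u(4R/c_0,0)\ge\theta.
\]
Then $u(T',\cdot)\ge\kappa$ on some ball $B_{R_0}(y)\subset B_R$. The same constants work for balls with any center.
\end{proposition}

\begin{proof}
The proof uses only the bounds $F-\eta\le f\le F$ and $|f|\le M$, so the center plays no role. Set $t_1:=4R/c_0$.

\step{Step 1. Reduction to the homogeneous equation.}
Suppose that the assertion fails for some $R$, and let $u_j$ be counterexamples with $\eta=1/j$ and $T'=j$. A subsequence converges locally uniformly in $(0,\infty)\times B_R$ to a solution of $u_t=\Delta u+F(u)$, with $u_t\ge0$ and $u(t_1,0)\ge\theta$. We have $u_j\le\theta/2+Mt+h$, where $h$ solves the heat equation in $B_R$ with initial value $0$ and boundary value $1$. Thus $u(0^+,\cdot)\le\theta/2$, and in particular $u_t\not\equiv0$.

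The equilibrium $W:=u(+\infty,\cdot)$ satisfies $W(0)\ge\theta$ and
\begin{equation}\label{notburned}
\min_{\overline B_{R_0}(y)}W\le\kappa\qquad\hbox{whenever }\overline B_{R_0}(y)\subset B_R.
\end{equation}
Indeed, otherwise $u>\kappa$ on such a ball at some finite time, and the same holds for $u_j$ with $j$ large. We show that such a solution $u$ cannot exist when $R$ is large.

\step{Step 2. Type {\rm(B)}.}
By Lemma~\ref{lem:stable}, $W$ is stable in $B_R$. If this situation occurred along a sequence $R\to\infty$, a subsequence would converge to a stable equilibrium in $\R^d$. Since $\int_0^1F\ge\int_0^1f_0>0$, this equilibrium is constant by (A2). By \eqref{notburned}, it is a zero of $F$ in $[\theta,\kappa]$, hence equal to $\theta$. This contradicts stability, because $F'(\theta)>0$.

\step{Step 3. Type {\rm(I)}.}
By \eqref{notburned} and the Harnack inequality for $1-W$, we have $W\le1-c$ in $B_{R/2}$. Since $F$ is nondecreasing near $\theta$ and positive on $(\theta,1)$,
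\begin{equation}\label{quasi}
F(a)\le CF(W(x))\qquad\hbox{for }x\in B_{R/2},\ 0\le a\le W(x).
\end{equation}
Set $m(s):=s^{2-d}\int_{B_s}F(W)$. The mean of $W$ on $\partial B_s$ lies in $[0,1]$, and its derivative is $-m(s)/(s|\partial B_1|)$. Hence $\int_0^Rm(s)\,ds/s\le C$, and there is $s\in[R^{2/3},R/2]$ with
\[
m(s)\le C/\log R.
\]
Integrate the equation for $u$ against a cutoff between $B_{s/2}$ and $B_s$. Using $u_t\ge0$ and \eqref{quasi}, we find
\[
\int_{B_{s/2}}\big(u(t_1,\cdot)-u(0^+,\cdot)\big)\le Ct_1s^{d-2}\le CR^{-1/3}s^d.
\]
For large $R$, there is therefore $r\in[s/4,s/2]$ such that the mean of $u(t_1,\cdot)$ on $\partial B_r$ is at most $3\theta/5$.

Let $v$ coincide with $u$ in $B_r$ up to time $t_1$, and afterwards solve the same equation with the fixed boundary values $u(t_1,\cdot)$. Since $u(t_1,\cdot)$ is a stationary subsolution below $W$, the function $v$ increases to an equilibrium $w$, with $u(t_1,\cdot)\le w\le W$ in $B_r$ and $w=u(t_1,\cdot)$ on $\partial B_r$. By Lemma~\ref{lem:stable}, $w$ is stable. By \eqref{quasi}, $r^{2-d}\int_{B_r}F(w)\le C/\log R$. For large $R$, Lemma~\ref{lem:instability} gives $w(0)\le3\theta/4$. This contradicts $w(0)\ge u(t_1,0)\ge\theta$.
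\end{proof}

\section{Leading points and exclusion of splitting}\label{sec3}

In this section, we prove Theorem~\ref{thm:width}. We first trace every warm point back through a chain of quick advances into cold regions. We then show that each advance has a positive chance of taking place in a patch. Throughout, $S$ is bounded and nonempty, $u=u^S$ and $\tau=\tau_S$. No constant depends on $S$.

\subsection{Leading points}

Since $\theta\le\theta_0<\kappa$, we may fix $\theta_*\in(\theta,\kappa)$ such that $F(a)\le c_0^2a/16$ for $0\le a\le\theta_*$. Define
\[
\sigma(y)=\sigma_S(y):=\inf\{t\ge0:\ u(t,y)\ge\theta_*\},\qquad
\hs(x)=\hs_S(x):=\min_{y\in\R^d}\Big(\sigma(y)+\frac{|x-y|}{c_0}\Big).
\]
The function $\sigma$ is finite and lower semicontinuous, and it vanishes on $S$. The function $\hs$ is $c_0^{-1}$-Lipschitz. We call $y$ a \emph{leading point} if $\sigma(y)=\hs(y)$. By the triangle inequality, every minimizer in the definition of $\hs(x)$ is a leading point.

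\begin{lemma}\label{lem:tail}
There exist $C_1,c_1>0$ such that $u(t,x)\le C_1e^{-c_1(\hs(x)-t)}$ for all $t\ge0$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
Set $t_0:=\hs(x)-R_0/c_0$. We may assume that $t<t_0$. In the cone $\{(s,y):s\ge0,\ |y-x|<c_0(t_0-s)\}$, we have $u<\theta_*$, and hence $u_s\le\Delta u+c_0^2u/16$. On its base, $u=0$, because $\dist(x,S)\ge c_0\hs(x)$. The function
\[
\sum_{e\in\mathcal E}\exp\Big(\frac{c_0}4\,e\cdot(y-x)-\frac{c_0^2}8(t_0-s)\Big)
\]
solves the corresponding linear equation and is at least $1$ on the lateral boundary. It is therefore above $u$. Evaluating it at $(t,x)$ proves the lemma.
\end{proof}

We now fix the constants of this section. Set
\[
T:=2R/c_0,\qquad R_1:=R+\sqrt d+2r_0,
\]
where $R\ge\sqrt d$ is so large that Proposition~\ref{prop:patch} applies and
\begin{equation}\label{cold}
C_1\exp\Big(-c_1\Big(T-\frac{R_1+\sqrt d}{c_0}\Big)\Big)\le\rho.
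\end{equation}
Let $\eta,T'$ be given by that proposition, and choose an integer $N\ge2$ with $NT\ge T'$. Finally, choose $R_2$ so that the error term in \eqref{finite}, with $t=2T$ and $r=R_2$, is at most $\theta_*-\theta$.

\begin{lemma}\label{lem:chain}
Let $y\in\R^d$. If $\sigma(y)<2T$, then $\tau(y)\le C$. If $\sigma(y)\ge2T$, then there is a leading point $y'$ such that
\[
\sigma(y')\le\sigma(y)-T,\qquad \sigma(y')+\frac{|y'-y|}{c_0}\le\sigma(y)+\frac{R_2}{c_0}.
\]
\end{lemma}

\begin{proof}
Let $s:=(\sigma(y)-2T)_+$. The constant $\rho$ is a supersolution, and $u(\sigma(y),y)\ge\theta_*$. By \eqref{finite}, there is $y''\in B_{R_2}(y)$ with $u(s,y'')>\rho$.

If $\sigma(y)<2T$, then $s=0$, so $\dist(y,S)\le R_2+R_0$, and \eqref{tau} applies. Otherwise, Lemma~\ref{lem:tail} and \eqref{cold} give $\hs(y'')\le s+T=\sigma(y)-T$. We take for $y'$ a minimizer in the definition of $\hs(y'')$.
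\end{proof}

\subsection{Proof of Theorem \ref{thm:width}}

\begin{proposition}\label{prop:nosplit}
For all $x\in\R^d$ and $t,s\ge0$,
\[
\PP\big(\hs(x)\le t\ \hbox{ and }\ \tau(x)>t+s\big)\le Ce^{-cs}.
\]
\end{proposition}

\begin{proof}
Fix an integer $j\ge1$ and set $t^*:=t+jR_2/c_0$. For $z\in\Z^d$, let $Q_z$ be the closed unit cube centered at $z$. We say that $z$ is \emph{fresh at step $n\ge0$} if
\[
|z-x|\le c_0(t^*-nT)\qquad\hbox{and}\qquad u(nT,\cdot)\le\rho\ \hbox{ on }\overline B_{R_1}(z).
\]
We introduce two events:
\begin{itemize}
\item $\mathcal A_n$: for some $z$ fresh at step $n$, $\max_{Q_z}u((n+2)T,\cdot)\ge\theta_*$;
\item $\mathcal B_n$: for some $z$ fresh at step $n$ and some $y\in\overline B_{R_1}(z)$, $\tau(y)\le(n+N)T$.
\end{itemize}
Both are empty when $nT>t^*$. By \eqref{tau}, each $\mathcal B_n$ implies $\tau(x)\le t^*+C$.

\step{Step 1. A long delay requires many advances.}
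Suppose that $\hs(x)\le t$. Let $y_1$ be a minimizer for $\hs(x)$. As long as $\sigma(y_i)\ge2T$, let $y_{i+1}$ be the leading point given by Lemma~\ref{lem:chain}. Then
\[
\sigma(y_i)+|y_i-x|/c_0\le t^*\qquad\hbox{for }i\le j.
\]
If $\sigma(y_i)<2T$ for some $i\le j$, then Lemma~\ref{lem:chain} and \eqref{tau} give $\tau(x)\le t^*+C$.

Otherwise, the integers $n_i:=\lfloor\sigma(y_i)/T\rfloor-1$, $1\le i\le j$, are distinct. Choose $z_i$ with $y_i\in Q_{z_i}$. Since $\hs(y_i)=\sigma(y_i)\ge(n_i+1)T$, Lemma~\ref{lem:tail}, the Lipschitz bound for $\hs$ and \eqref{cold} give $u(n_iT,\cdot)\le\rho$ on $\overline B_{R_1}(z_i)$. As $c_0T\ge\sqrt d$, the point $z_i$ is fresh at step $n_i$. Moreover, $\sigma(y_i)\le(n_i+2)T$, so $\mathcal A_{n_i}$ occurs.

We have shown that, for some constant $C_2$,
\begin{equation}\label{many}
\{\hs(x)\le t,\ \tau(x)>t^*+C_2\}\subset\{\hbox{at least $j$ of the $\mathcal A_n$ occur, and no $\mathcal B_n$ occurs}\}.
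\end{equation}

\step{Step 2. Exploration of the medium.}
For $t'\ge0$, let $\Lambda_{t'}$ be the set of $k\in\Z^d$ such that $u(t',y)>\rho$ for some $y$ with $|y-k|\le r_0$. It is finite by \eqref{finite}, and it increases with $t'$.

Suppose that $\omega'$ agrees with $\omega$ on $\Lambda_{t'}(\omega)$. By (H1) and (H2), the solution associated with $\omega$ then solves the equation associated with $\omega'$ up to time $t'$. Hence, for each finite $\Lambda$, the event $\{\Lambda_{t'}=\Lambda\}$ depends only on $(\omega_k)_{k\in\Lambda}$, and on this event so does $u$ up to time $t'$.

Let $\mathcal F_{t'}$ be generated by $\Lambda_{t'}$ and $(\omega_k)_{k\in\Lambda_{t'}}$. This is a filtration, and $\mathcal A_n,\mathcal B_n\in\mathcal F_{(n+N)T}$. Conditionally on $\mathcal F_{t'}$, the variables $\omega_k$ with $k\notin\Lambda_{t'}$ are independent and have their original law.

\step{Step 3. Advances take place in patches.}
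Write $\PP_n:=\PP(\,\cdot\mid\mathcal F_{nT})$. We claim that there is a constant $q>0$ such that
\begin{equation}\label{chance}
\PP_n(\mathcal B_n)\ge q\,\PP_n(\mathcal A_n).
\end{equation}
Under $\PP_n$, the function $u(nT,\cdot)$ and the set of fresh points are fixed. For a fresh point $z$, let $v_z$ solve \eqref{model} in $B_{R_2+\sqrt d}(z)$ from time $nT$ on, with initial datum $u(nT,\cdot)$ and zero boundary values. Set
\[
\mathcal Q_z:=\Big\{\max_{Q_z}v_z((n+2)T,\cdot)\ge\theta\Big\},\qquad
\mathcal P_z:=\big\{f\ge F-\eta\hbox{ a.e. in }B_{R+\sqrt d}(z)\times[0,1]\big\}.
\]
By \eqref{finite} and the choice of $R_2$, we have $\mathcal A_n\subset\bigcup_z\mathcal Q_z$. Since $v_z\le u$ and $\rho\le\theta/2$, Proposition~\ref{prop:patch}, applied to $u(nT+\cdot,\cdot)$ around a point of $Q_z$, gives $\mathcal Q_z\cap\mathcal P_z\subset\mathcal B_n$.

The event $\mathcal P_z$ depends on the $\omega_k$ with $|k-z|\le R_1-r_0$. None of these indices lies in $\Lambda_{nT}$, because $z$ is fresh. Thus $\PP_n(\mathcal P_z)=\PP(\mathcal P_0)=:q_0$, which is positive by \eqref{patch}. By (H2) and the comparison principle, $\mathcal P_z$ and $\mathcal Q_z$ are increasing in the unexplored variables. Harris' inequality gives
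\[
\PP_n(\mathcal Q_z\cap\mathcal P_z)\ge q_0\,\PP_n(\mathcal Q_z).
\]
These events involve only the $\omega_k$ within a fixed distance of $z$. We can therefore divide $\Z^d$ into a fixed number $K$ of classes, within each of which the events $\mathcal Q_z\cap\mathcal P_z$ are independent under $\PP_n$. In one of the classes, $\sum_z\PP_n(\mathcal Q_z)\ge\PP_n(\mathcal A_n)/K$. Consequently,
\[
\PP_n(\mathcal B_n)\ge1-\exp\big(-q_0\PP_n(\mathcal A_n)/K\big),
\]
which proves \eqref{chance} with $q=q_0/(2K)$.

\step{Step 4. Conclusion.}
Set $Y_n:=(1+q\one_{\mathcal A_n})(1-\one_{\mathcal B_n})$. By \eqref{chance},
\[
\EE[Y_n\mid\mathcal F_{nT}]\le1+q\PP_n(\mathcal A_n)-\PP_n(\mathcal B_n)\le1.
\]
Since $Y_n$ is $\mathcal F_{(n+N)T}$-measurable, the product of the $Y_n$ over any residue class modulo $N$ has expectation at most $1$. On the right-hand event in \eqref{many}, one of these $N$ products is at least $(1+q)^{j/N}$. By Markov's inequality,
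\[
\PP\big(\hs(x)\le t,\ \tau(x)>t+jR_2/c_0+C_2\big)\le N(1+q)^{-j/N}.
\]
Since $j$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Here the constants may depend on $\delta$. If $u(t,x)\ge\delta$, then $\hs(x)\le t+C$ by Lemma~\ref{lem:tail}. If $u(t+s,x)<1-\delta$, then $\tau(x)>t+s-T_\delta$ by \eqref{tau}. The first assertion thus follows from Proposition~\ref{prop:nosplit}.

By the same proposition and the Borel--Cantelli lemma, the following holds almost surely for all large integers $n$: every $z\in\Z^d\cap B_{n^2}$ with $\hs(z)\le n$ satisfies $\tau(z)\le n+C\log n$. By \eqref{finite}, $\{u(t,\cdot)\ge\delta\}\subset B_{Ct}$ for large $t$. The Lipschitz bound for $\hs$ and \eqref{tau} now give the second assertion.
\end{proof}

\section{A discrete growth model and its speeds}\label{sec4}

This section introduces a random growth model which is exactly local and which always lags behind \eqref{model}. We prove that it has a speed in every direction, with estimates that do not depend on its time step.

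\subsection{Definition of the model}

Let $\ell$ be a large power of $4$, and set
\[
b:=\lfloor\ell/\log\ell\rfloor,\qquad \LL=\LL_\ell:=b\Z^d,\qquad r:=4(M+1)\ell,\qquad L:=3r.
\]
For $S\subset\LL$ and $z\in\LL$, let $u^{S,z}$ solve \eqref{model} in $B_r(z)$, with initial datum $\phi_S$ and zero boundary values. Define
\[
\Phi(S)=\Phi_\ell(S):=\{z\in\LL:\ u^{S,z}(\ell,\cdot)\ge\phi(\cdot-z)\}.
\]
The map $\Phi$ is monotone. Since $u^{S,z}\le u^S$, induction gives
\begin{equation}\label{lower}
u^S(n\ell,\cdot)\ge\phi_{\Phi^n(S)}\qquad\hbox{for all }n\ge0.
\end{equation}
Conversely, by \eqref{spread} and \eqref{finite},
\begin{equation}\label{enter}
\tau_S(z)\le\ell-C\quad\Longrightarrow\quad z\in\Phi(S).
\end{equation}
Write $S^a:=\{z\in\LL:\dist(z,S)\le a\}$. Since $b=o(\ell)$, there is an integer $J$, independent of $\ell$, such that
\begin{equation}\label{growth}
S^{c_0\ell/2}\subset\Phi(S)\subset S^L,\qquad S^{2L}\subset\Phi^J(S).
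\end{equation}

We call the random map $S\mapsto\one_{\{z\in\Phi(S)\}}$ the \emph{rule at $z$}. It involves only $S\cap B_L(z)$. The rules are stationary under $\LL$, and two families of rules whose sites are at distance at least $L$ are independent.

For a function $v:\LL\to\R$, set $\Phi v(z):=\sup\{s:z\in\Phi(\{v>s\})\}$. Since a rule involves finitely many sites, $\{\Phi v>s\}=\Phi(\{v>s\})$. This operator is monotone and positively homogeneous, and it commutes with the addition of constants. Moreover,
\begin{equation}\label{contract}
v(z)\le\Phi^nv(z)\le\max_{|z'-z|\le nL}v(z'),\qquad |\Phi^nv-\Phi^n\widetilde v|(z)\le\max_{|z'-z|\le nL}|v-\widetilde v|(z').
\end{equation}
For $p\in\R^d$, let $v_p(z):=p\cdot z$ and
\[
X_n(p,z):=\Phi^nv_p(z)-p\cdot z.
\]
The law of $X_n(p,z)$ does not depend on $z\in\LL$.

\subsection{Speeds of the model}

The proof of the next result is a discrete version of the argument of Armstrong and Cardaliaguet \cite{AC}.

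\begin{proposition}\label{prop:speed}
There is a positively homogeneous function $H_\ell$, with $H_\ell(p)\ge c|p|$ and Lipschitz constant at most $C$, such that
\[
\PP\Big(\Big|\frac{X_n(p,0)}{n\ell}-H_\ell(p)\Big|>Cn^{-1/3}|p|\Big)\le C\exp(-cn^{1/3})
\]
for all $p\in\R^d$ and all powers of two $n\ge\sqrt\ell$. The constants do not depend on $\ell$.
\end{proposition}

\begin{proof}
We may assume that $|p|=1$, and we write $X_n:=X_n(p,0)$. Then $0\le X_n\le nL$.

\step{Step 1. Concentration of hitting times.}
For a nonempty set $S\subset\LL$, let
\[
\nu(S):=\min\{i\ge0:\ 0\in\Phi^i(S)\},\qquad \mu(S):=\EE\nu(S).
\]
By \eqref{growth}, $\nu(S)\le C(1+\dist(0,S)/\ell)$ and
\begin{equation}\label{nu}
\nu(S^{2L})\le\nu(S)\le\nu(S^{2L})+J.
\end{equation}
By locality, $\nu(S)$ does not change if $S$ is intersected with a large deterministic ball. We may thus assume that $S$ is finite.

Let $S_i:=\Phi^i(S)$, and let $\mathcal G_i$ be generated by $S_0,\dots,S_i$. An event $\{S_0=D_0,\dots,S_i=D_i\}$ of positive probability is determined by the rules in $D_i^L$. On the other hand, $\nu(D_i^{2L})$ is determined by the rules outside $D_i^{2L}$, since occupied sites stay occupied. These two families of rules are independent. Using $\nu(S)=\min(i,\nu(S))+\nu(S_i)$ and \eqref{nu}, we obtain
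\[
\big|\EE[\nu(S)\mid\mathcal G_i]-\min(i,\nu(S))-\mu(S_i)\big|\le J.
\]
Also, $|\mu(S_{i+1})-\mu(S_i)|\le J$ by \eqref{growth} and \eqref{nu}. The martingale $\EE[\nu(S)\mid\mathcal G_i]$ therefore has increments bounded by $3J+1$. If $\dist(0,S)\le2nL$, it equals $\nu(S)$ for $i\ge Cn$, and Azuma's inequality gives
\begin{equation}\label{azuma}
\PP\big(|\nu(S)-\mu(S)|\ge j\big)\le2e^{-cj^2/n}.
\end{equation}

\step{Step 2. Concentration of $X_n$.}
For $s\ge0$, let $\nu_s:=\nu(\{v_p>s\})$. Then $X_n>s$ if and only if $\nu_s\le n$. The function $s\mapsto\nu_s$ is nondecreasing, and $\nu_{s+L}\ge\nu_s+1$ by \eqref{growth}.

Let $s_*:=\inf\{s\ge0:\EE\nu_s\ge n\}$, and let $j\ge1$ be an integer. We have $\EE\nu_s\ge n+j$ at $s=s_*+(j+1)L$. Likewise, $\EE\nu_s\le n-j$ at $s=s_*-(j+1)L$, provided this number is nonnegative. Only values $s\in[0,nL]$ matter, so \eqref{azuma} gives $\PP(|X_n-s_*|>(j+1)L)\le4e^{-cj^2/n}$. Hence
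\begin{equation}\label{conc}
\PP\big(|X_n-\EE X_n|>\lambda\ell\sqrt n\big)\le Ce^{-c\lambda^2}\qquad\hbox{for all }\lambda>0.
\end{equation}

\step{Step 3. Convergence of the means.}
Apply \eqref{contract} to $\Phi^nv_p$ and $v_p+\EE X_n$. This gives
\[
|X_{2n}-X_n-\EE X_n|\le\max_{|z|\le nL}|X_n(p,z)-\EE X_n|.
\]
For $n\ge\sqrt\ell$, the maximum is over at most $n^C$ sites. By \eqref{conc},
\[
|\EE X_{2n}-2\EE X_n|\le C\ell\sqrt{n\log n}.
\]
Thus $\EE X_n/(n\ell)$ converges along powers of two to a limit $H_\ell(p)$, with an error at most $Cn^{-1/3}$. Taking $\lambda=n^{1/6}$ in \eqref{conc} proves the stated estimate. The lower bound and the Lipschitz bound for $H_\ell$ follow from \eqref{growth} and \eqref{contract}.
\end{proof}

\section{Global convergence and proof of Theorem \ref{thm:main}}\label{sec5}

By \eqref{lower}, solutions of \eqref{model} are at least as fast as the growth model. We now use the absence of splitting to show that they are hardly faster. This yields the convergence of $H_\ell$, and then Theorem~\ref{thm:main}.

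\subsection{Comparison with the growth model}

The sets $\Phi^n(S)$ are random, so we need a bound which holds for all initial sets at once. This is the reason for working on the coarse lattice $\LL$.

\begin{lemma}\label{lem:good}
For large $\ell$, there is an event $E_\ell$, with $\PP(E_\ell)\ge1-Ce^{-c\sqrt\ell}$, on which
\begin{equation}\label{good}
u^S(t,x)\le C_1\exp\Big(-c_1\big(\min(\tau_S(x),\ell)-\sqrt\ell-t\big)\Big)
\end{equation}
for all $S\subset\LL\cap B_{\ell^4}$, $t\ge0$ and $x\in\R^d$.
\end{lemma}

\begin{proof}
Let $E_\ell$ be the event that
\[
\hs_{S'}(z)\le n\quad\Longrightarrow\quad\tau_{S'}(z)\le n+\sqrt\ell/2
\]
for all $z\in\Z^d\cap B_{3\ell^4}$, all nonempty $S'\subset\LL\cap B_{2r}(z)$ and all integers $0\le n\le2\ell$. There are at most $\ell^C2^{C(\log\ell)^d}$ such triples. Proposition~\ref{prop:nosplit} thus gives the bound on $\PP(E_\ell)$.

By Lemma~\ref{lem:tail}, it suffices to prove that, on $E_\ell$, $\tau_S(x)\le\hs_S(x)+\sqrt\ell$ whenever $S\ne\emptyset$ and $\hs_S(x)<\ell$. Let $y$ be a minimizer for $\hs_S(x)$. Then $\sigma_S(y)<\ell$, and $|y|\le2\ell^4$ by \eqref{finite}. Choose $z\in\Z^d$ with $y\in Q_z$, and let $S':=S\cap B_{2r}(z)$. By \eqref{finite}, $u^{S'}(\sigma_S(y),y)\ge\theta$. Lemma~\ref{lem:tail} then gives $\hs_{S'}(z)\le\sigma_S(y)+C$. On $E_\ell$, it follows that
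\[
\tau_S(z)\le\tau_{S'}(z)\le\sigma_S(y)+\sqrt\ell/2+C.
\]
We conclude by \eqref{tau}.
\end{proof}

For $S\subset\LL$ and $\gamma\in(0,1/10)$, set
\[
U(S):=S+[-b/2,b/2]^d,\qquad \ell_\gamma:=\frac{1-3\gamma}{1+\gamma}\,\ell.
\]

\begin{proposition}\label{prop:upper}
Fix $\gamma\in(0,1/10)$. For all sufficiently large $\ell$, the following holds on $E_\ell$. If $S\subset\LL\cap B_{\ell^3}$ and $u$ solves \eqref{model} with $0\le u(0,\cdot)\le\one_{U(S)}$, then
\[
u(t,\cdot)\le\one_{U(\Phi^n(S))}+e^{-\ell^{2/3}}\qquad\hbox{for }0\le t\le n\ell_\gamma,\quad n\le\ell^2.
\]
\end{proposition}

\begin{proof}
In this proof, the constants may depend on $\gamma$. We have $\Phi^n(S)\subset B_{\ell^4}$ and $ne^{-\ell^{3/4}}\le e^{-\ell^{2/3}}$ for $n\le\ell^2$. By induction, it is therefore enough to prove that, for $S\subset\LL\cap B_{\ell^4}$ and $0\le a\le e^{-\ell^{2/3}}$,
\begin{equation}\label{onestep}
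u(0,\cdot)\le\one_{U(S)}+a\quad\Longrightarrow\quad u(s,\cdot)\le\one_{U(\Phi(S))}+a+e^{-\ell^{3/4}}\ \hbox{ for }0\le s\le\ell_\gamma.
\end{equation}

\step{Step 1. Exponential convolution.}
Extend $u^S$ by zero to negative times. It remains nondecreasing in $t$ and is a distributional supersolution on $\R\times\R^d$. With $\beta:=4M/\gamma$, define
\[
Z(t,x):=\int_0^\infty\beta e^{-\beta t'}u^S(t-t',x)\,dt'.
\]
Then $Z\le u^S$ and $Z_t=\beta(u^S-Z)\ge0$. By the Lipschitz bound on $f$ and the monotonicity of $u^S$,
\begin{align*}
Z_t-\Delta Z&\ge\int_0^\infty\beta e^{-\beta t'}f\big(x,u^S(t-t',x)\big)\,dt'\\
&\ge f(x,u^S)-M(u^S-Z)\ge f(x,Z)-\frac\gamma2Z_t.
\end{align*}
For $0\le s\le\ell_\gamma$, put $t:=\gamma\ell+(1+\gamma)s$, so that $\gamma\ell\le t\le(1-2\gamma)\ell$. Set
\[
h(s,\cdot):=a+e^{s\Delta}\one_{U(S)},\qquad \overline u(s,x):=Z(t,x)+h(s,x).
\]
Then $\overline u(0,\cdot)\ge u(0,\cdot)$, and $\overline u$ is a supersolution provided that
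\begin{equation}\label{need}
f(x,Z+h)-f(x,Z)\le\frac\gamma2Z_t.
\end{equation}

\step{Step 2. Proof of \eqref{need}.}
If $Z(t,x)\ge1-\rho$, the left-hand side is nonpositive by (H1). Suppose that $Z(t,x)<1-\rho$. By \eqref{tau} and the definition of $Z$, we have $\tau_S(x)\ge t-C$, and hence $\dist(x,U(S))\ge c_0\gamma\ell/2$. The Gaussian bound for the heat kernel gives
\begin{equation}\label{h}
h(s,x)\le a+Ce^{-c\ell}\le2e^{-\ell^{2/3}}.
\end{equation}
If $Z(t,x)\le\rho/2$, the left-hand side of \eqref{need} is again nonpositive by (H1).

In the remaining case, $u^S(t,x)\ge Z(t,x)>\rho/2$. On the other hand, \eqref{good} and $\tau_S(x)\ge t-C$ give $u^S(t-2\sqrt\ell,x)\le\rho/4$. Therefore,
\[
Z_t(t,x)=\beta\int_0^\infty\beta e^{-\beta t'}\big(u^S(t,x)-u^S(t-t',x)\big)\,dt'\ge\frac{\beta\rho}4\,e^{-2\beta\sqrt\ell}.
\]
For large $\ell$, this exceeds $2Mh/\gamma$ by \eqref{h}. Thus \eqref{need} holds, and $u\le\overline u$.

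\step{Step 3. Proof of \eqref{onestep}.}
Let $x\notin U(\Phi(S))$. A point of $\LL$ nearest to $x$ does not belong to $\Phi(S)$. By \eqref{enter} and \eqref{tau}, $\tau_S(x)\ge\ell-Cb$. Hence \eqref{h} holds at $x$, and \eqref{good} gives
\[
Z(t,x)\le u^S((1-2\gamma)\ell,x)\le Ce^{-c\ell}.
\]
Thus $u(s,x)\le a+Ce^{-c\ell}$, which proves \eqref{onestep}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first identify $c^*$. We then pass to the limit in the growth model, and finally return to \eqref{model}.

\step{Step 1. Convergence of the speeds.}
Fix a unit vector $p$, a number $\gamma\in(0,1/10)$ and a large power of four $\ell_0$. For $\ell\gg\ell_0$, set $s:=(H_{\ell_0}(p)-\gamma)\ell^2$ and
\[
S_0:=\{z\in\LL_{\ell_0}\cap B_{\ell^3/2}:\ p\cdot z>s\},\qquad S:=\{z\in\LL_\ell\cap B_{\ell^3}:\ p\cdot z>s-\ell\}.
\]
Apply Proposition~\ref{prop:speed} to $\Phi_{\ell_0}$, with $n_0:=\ell^2/\ell_0$ steps. By locality, $0\in\Phi_{\ell_0}^{n_0}(S_0)$ with probability tending to one as $\ell\to\infty$. In that case, $u^{S_0}(\ell^2,0)\ge\kappa$ by \eqref{lower}.

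Since $\phi_{S_0}\le\one_{U(S)}$, Proposition~\ref{prop:upper} then shows that, on $E_\ell$, $0\in\Phi_\ell^n(S)$ for $n:=\lceil\ell^2/\ell_\gamma\rceil$. Here $\ell\le n\le(1+C\gamma)\ell$, with $C$ independent of $\gamma$. For the model with step $\ell$, this and \eqref{contract} give
\[
s-\ell<X_n(p,0)\le X_\ell(p,0)+(n-\ell)L\le X_\ell(p,0)+C\gamma\ell^2.
\]
By Proposition~\ref{prop:speed}, $X_\ell(p,0)\le(H_\ell(p)+\gamma)\ell^2$ with probability tending to one. Hence
\[
H_{\ell_0}(p)\le\liminf_{\ell\to\infty}H_\ell(p)+C\gamma.
\]
Letting $\gamma\to0$ and then $\ell_0\to\infty$, we see that $H:=\lim_{\ell\to\infty}H_\ell$ exists. It is Lipschitz and positively homogeneous, and $H(p)\ge c|p|$. We define $c^*(e):=H(-e)$.

Set $m:=\sqrt\ell$. By Proposition~\ref{prop:speed}, Lemma~\ref{lem:good} and the Borel--Cantelli lemma, there is an event of probability one on which $E_\ell$ occurs for all large $\ell$ and
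\begin{equation}\label{consistent}
\max_{z\in\LL\cap B_{\ell^3}}\Big|\frac{X_m(p,z)}{m\ell}-H(p)\Big|\to0\qquad\hbox{as }\ell\to\infty
\end{equation}
for every $p\in\mathbb Q^d$. By \eqref{contract}, this extends to every $p\in\R^d$. From now on, we fix $\omega$ in this event.

\step{Step 2. Limit of the growth model.}
For small $\eps$, choose $\ell$ with $\ell^2\le1/\eps<16\ell^2$. On the grid of points $(\eps n\ell,\eps z)$, with $n\ge0$ and $z\in\LL$, define
\[
\psi^\eps(\eps n\ell,\eps z):=\Phi^n[\psi_0(\eps\,\cdot)](z).
\]
The mesh of this grid tends to zero. We claim that $\psi^\eps\to\psi$ locally uniformly, and we argue as in \cite{BS}.

By \eqref{contract}, $|\psi^\eps(t,x)-\psi_0(x)|\le Ct$. The upper and lower relaxed limits $\overline\psi$ and $\underline\psi$ satisfy the same bound. Let $\chi$ be smooth, and let $\overline\psi-\chi$ have a strict local maximum at $(t_0,x_0)$, with $t_0>0$. Along a sequence $\eps\to0$, the function $\psi^\eps-\chi$ attains its maximum over the grid points of a fixed neighborhood at points $(t_\eps,\eps z_\eps)\to(t_0,x_0)$.

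Put $h:=\eps m\ell$, which tends to zero, and $p:=\nabla\chi(t_0,x_0)$. Monotonicity and locality of $\Phi^m$, followed by \eqref{contract} and Taylor's formula, give
\[
\chi(t_\eps,\eps z_\eps)\le\Phi^m[\chi(t_\eps-h,\eps\,\cdot)](z_\eps)=\chi(t_\eps-h,\eps z_\eps)+\eps X_m(p,z_\eps)+o(h).
\]
Dividing by $h$ and using \eqref{consistent}, we obtain $\chi_t\le H(\nabla\chi)$ at $(t_0,x_0)$. Thus $\overline\psi$ is a subsolution of \eqref{HJ}. In the same way, $\underline\psi$ is a supersolution. The comparison principle for \eqref{HJ} gives $\overline\psi=\underline\psi=\psi$, which proves the claim.

\step{Step 3. Proof of {\rm(i)}.}
Let $u$ be the solution of \eqref{model} corresponding to $u_\eps$.

First, let $D\subset\{t>0,\ \psi>0\}$ be compact, and choose $s>0$ with $\psi\ge2s$ on $D$. Set $S:=\{z\in\LL:\psi_0(\eps z)>s\}$. For small $\eps$, we have $u(0,\cdot)\ge\phi_S$. Given $(t,x)\in D$, let $n:=\lfloor t/(\eps\ell)\rfloor-1$, and let $z\in\LL$ be nearest to $x/\eps$. By Step~2, $z\in\Phi^n(S)$ for small $\eps$, uniformly on $D$. Hence $u(n\ell,\cdot)\ge\phi(\cdot-z)$ by \eqref{lower}. Since $t/\eps-n\ell\ge\ell$ and $|z-x/\eps|=o(\ell)$, \eqref{spread} shows that $u_\eps\to1$ uniformly on $D$.

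Next, let $D\subset\{t>0,\ \psi<0\}$ be compact, with $\psi\le-2s<0$ on $D$. By \eqref{finite}, setting $u(0,\cdot)=0$ outside $B_{\ell^3/2}$ changes $u_\eps$ by $o(1)$ on $D$. After this change, $u(0,\cdot)\le\one_{U(S)}$ for small $\eps$, where
\[
S:=\{z\in\LL\cap B_{\ell^3}:\ \psi_0(\eps z)>-s\}.
\]
Given $(t,x)\in D$, let $n:=\lceil t/(\eps\ell_\gamma)\rceil$. Then $n\le\ell^2$ and $t\le\eps n\ell\le(1+C\gamma)t$ for small $\eps$. If $\gamma$ is fixed small enough, Step~2 and the continuity of $\psi$ show that $x/\eps\notin U(\Phi^n(S))$ for small $\eps$, uniformly on $D$. By Proposition~\ref{prop:upper}, $u_\eps\to0$ uniformly on $D$.

\step{Step 4. Proof of {\rm(ii)}.}
For $G=B_a$, the function $\psi_0=a-|x|$ is concave, and Hopf's formula reads
\[
\psi(t,x)=\min_{|p|\le1}\big(a+p\cdot x+tH(p)\big).
\]
Thus $\psi(t,x)$ has the sign of $\min_{|e|=1}(a+tc^*(e)-x\cdot e)$. For fixed $a>0$ and small $\eps$, the compact support of $u(0,\cdot)$ and \eqref{spread} give
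\[
u_\eps(0,\cdot)\le\one_{B_a},\qquad u_\eps(2a/c_0,\cdot)\ge\kappa\one_{B_a}.
\]
We compare $u_\eps$ with the rescaled solutions starting from these two data and apply (i). Taking $\eps=1/t$ and then letting $a\to0$ proves (ii). The proof of Theorem~\ref{thm:main} is complete. \qed

\begin{thebibliography}{99}\small

\bibitem{AC} S. Armstrong and P. Cardaliaguet, Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions, \emph{J. Eur. Math. Soc.} 20 (2018), 797--864.

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BSS} G. Barles, H. M. Soner and P. E. Souganidis, Front propagation and phase field theory, \emph{SIAM J. Control Optim.} 31 (1993), 439--469.

\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991), 271--283.

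\bibitem{BL} H. Berestycki and P.-L. Lions, Une m\'ethode locale pour l'existence de solutions positives de probl\`emes semi-lin\'eaires elliptiques dans $\R^N$, \emph{J. Analyse Math.} 38 (1980), 144--187.

\bibitem{vdBK} J. van den Berg and H. Kesten, Inequalities for the time constant in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993), 56--80.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, Stable solutions to semilinear elliptic equations are smooth up to dimension 9, \emph{Acta Math.} 224 (2020), 187--252.

\bibitem{DZZ} W. Ding, M. Zhang and Z. Zhang, Bistable traveling fronts in strong shear flows: speed and profile asymptotics, arXiv:2609.25855.

\bibitem{GF} J. G\"artner and M. Freidlin, On the propagation of concentration waves in periodic and random media, \emph{Dokl. Akad. Nauk SSSR} 249 (1979), 521--525.

\bibitem{K} H. Kesten, On the speed of convergence in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993), 296--338.

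\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2018.

\bibitem{LZ} J. Lin and A. Zlato\v s, Stochastic homogenization for reaction-diffusion equations, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 813--871.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media, \emph{Comm. Partial Differential Equations} 30 (2005), 335--375.

\bibitem{LWWW} Y. Liu, K. Wang, J. Wei and K. Wu, On Dancer's conjecture for stable solutions with sign-changing nonlinearity, \emph{Proc. Amer. Math. Soc.} 152 (2024); arXiv:2312.00998.

\bibitem{NR} J. Nolen and L. Ryzhik, Traveling waves in a one-dimensional heterogeneous medium, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1021--1047.

\bibitem{ZZ} Y. P. Zhang and A. Zlato\v s, Long time dynamics for combustion in random media, \emph{Arch. Ration. Mech. Anal.} 243 (2022), 33--94.

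\bibitem{ZZ2} Y. P. Zhang and A. Zlato\v s, Quantitative homogenization for combustion in random media, arXiv:2107.12174.

\bibitem{ZZ3} Y. P. Zhang and A. Zlato\v s, Homogenization for space-time-dependent KPP reaction-diffusion equations and G-equations, arXiv:2202.08254.

\bibitem{Z1} A. Zlato\v s, Propagation of reactions in inhomogeneous media, \emph{Comm. Pure Appl. Math.} 70 (2017), 884--949.

\bibitem{Z2} A. Zlato\v s, Existence and non-existence of transition fronts for bistable and ignition reactions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1687--1705.

\end{thebibliography}

\end{document}
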